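\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PD}[1]{PD$(#1)$}
\newcommand{\bone}{b_1^{(2)}}

\begin{document}
\title{Hyperbolization of Haken Poincar\'e duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a three-dimensional Poincar\'e duality group which contains no $\Z^2$ and splits as a graph of almost coherent groups is the fundamental group of a closed hyperbolic $3$--manifold. Nothing is assumed about the first Betti number or about finite quotients. For groups without $\Z^2$, this reaches the goal of the hierarchy program of Kapovich and Kleiner. The proof builds no hierarchy. It combines invariant random minimal surfaces, $\ell^2$--cohomology, coarse separation, and the recent solution of Cannon's conjecture.
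\end{abstract}
\maketitle

\section{Introduction}
Wall asked whether every \PD{3} group is the fundamental group of a closed aspherical $3$--manifold; see \cite{Wall,Hillman} for surveys. The Seifert fibered case is a theorem of Bowditch \cite{Bow04}, and there is a torus decomposition, due to Kropholler \cite{Krop} and Castel \cite{Castel}. What remains is the atoroidal case, where one expects negative curvature.

Once negative curvature is known, cohomology identifies the boundary. A hyperbolic \PD{3} group has boundary $S^2$ by Bestvina and Mess \cite{BM}. The same holds for the Bowditch boundary of a relatively hyperbolic \PD{3} pair, by Tshishiku--Walsh \cite{TW} and Manning--Wang \cite{MW}. Cannon's conjecture, proved in the recent preprint \cite{Cannon}, then produces a hyperbolic manifold (see \cite{GMS} for the case with cusps). For groups without $\Z^2$, Wall's question has therefore become the problem of deducing hyperbolicity from duality.

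For $3$--manifolds, hyperbolization was first proved in the Haken case. Kapovich and Kleiner \cite{KK} call a \PD{3} group \emph{Haken} if it admits a nontrivial splitting. They propose to realize such groups by constructing an algebraic Haken hierarchy, an approach also studied by Thomas \cite{Thomas}. They take a first step when the group is \emph{almost coherent}, meaning that all its finitely generated subgroups are of type $FP_2$. We prove the realization theorem for groups without $\Z^2$. We need almost coherence only for the vertex groups.

\begin{theorem}\label{thm:main}
Let $G$ be a \PD{3} group containing no $\Z^2$. Suppose $G$ acts on a tree with no global fixed point and with almost coherent vertex stabilizers. Then $G$ is the fundamental group of a closed hyperbolic $3$--manifold.
\end{theorem}

The edge groups need not be surface groups, or even finitely generated. The group $G$ is not assumed to be finitely presented, linear or residually finite, and it may be perfect. Since $3$--manifold groups are coherent \cite{Scott73} and closed hyperbolic $3$--manifolds are virtually Haken \cite{Agol}, we obtain an algebraic characterization.

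\begin{cor}\label{cor:char}
A group is the fundamental group of a closed hyperbolic $3$--manifold if and only if it is an almost coherent \PD{3} group, contains no $\Z^2$, and has a finite index subgroup which acts on a tree with no global fixed point.
\end{cor}

There are two main steps. The first is a weak hyperbolization theorem for pairs, with no coherence hypothesis. We write $\bone$ for the first $\ell^2$--Betti number, and count the trivial group as cyclic.

\begin{theorem}\label{thm:pair}
Let $(V,\mc{S})$ be a \PD{3} pair with $\mc{S}\neq\emptyset$. Either $V$ is hyperbolic, or $V$ has a finitely generated non-cyclic subgroup $P$ with $\bone(P)=0$.
\end{theorem}

This shows that the vertex groups in Theorem \ref{thm:main} can be taken to be hyperbolic. The second step (Theorem \ref{thm:comb}) shows that the splitting is then acylindrical, unless $G$ virtually fibers.

We do not settle Wall's question. We say nothing about groups containing $\Z^2$ or groups with no virtual splitting, and we have not been able to remove the coherence hypothesis (see Remark \ref{rem:coherence}). Theorem \ref{thm:main} depends on \cite{Cannon}, while Theorem \ref{thm:pair} does not.

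\begin{question}
Is every finitely generated subgroup $P$ of a \PD{3} group with $\bone(P)=0$ of type $FP_2$?
\end{question}

\subsection{Outline}
Section \ref{sec:prelim} collects the results we quote.

In Section \ref{sec:walls} we use duality to turn fillings of loops into cuts of a graph. The link between coboundary inequalities and hyperbolicity in dimension three appears in work of Kielak and Nowak \cite{KN}. If $V$ is not hyperbolic, large minimal fillings converge to an invariant measure on infinite minimal cuts, which we call walls. This is a homological version of the laminations of Mosher and Oertel \cite{MO}. Our walls are modeled on Dunwoody's tracks \cite{Dun} and the PL minimal surfaces of Jaco and Rubinstein \cite{JR}.

In Section \ref{sec:subgroup} we find a finitely generated subgroup which carries the walls, and show that its first $\ell^2$--Betti number vanishes. The key point is that coning off a limit of finite sets destroys no $\ell^2$--cohomology (Lemma \ref{lem:dense}). We then pass from wall to wall along infinite intersections, as Peterson and Thom \cite{PT} do for subgroups. This proves Theorem \ref{thm:pair}.

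In Section \ref{sec:comb} we show that a splitting which is not acylindrical produces coarse planes in $G$. These cut out a geodesic lamination on a closed surface in an edge group. The finiteness properties of laminations then give a fibration, and Theorem \ref{thm:main} follows.

\section{Preliminaries}\label{sec:prelim}
\subsection{Poincar\'e duality groups and pairs}
We use the relative cohomology of Bieri and Eckmann \cite{BE}; see also \cite[Section 2.4]{MW}. If $(V,\mc{S})$ is a \PD{3} pair, then $H^k(V,\mc{S};M)\cong H_{3-k}(V;M)$ for every $\F V$--module $M$. If $\mc{S}\neq\emptyset$, then $V$ is a two-dimensional duality group, so it is torsion-free, one-ended and of type $FP$. The members of $\mc{S}$ are \PD{2} groups, hence closed surface groups \cite{EL,EM}. A subgroup of infinite index in a \PD{3} group has cohomological dimension at most $2$ \cite{Strebel}.

\begin{theorem}[Kapovich--Kleiner \cite{KK}]\label{thm:KK}
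Let $V$ be a one-ended subgroup of type $FP_2$ and of infinite index in a \PD{3} group. Then $(V,\mc{S})$ is a \PD{3} pair for some nonempty $\mc{S}$.
\end{theorem}

\begin{lemma}\label{lem:chi}
Let $G$ be a \PD{3} group containing no $\Z^2$. If $H<G$ is non-cyclic, of infinite index and of type $FP_2$, then $\chi(H)<0$ and $\bone(H)>0$.
\end{lemma}
\begin{proof}
The group $H$ is of type $FP$, and is a free product of infinite cyclic groups and one-ended groups of type $FP$. Each one-ended factor $V$ belongs to a \PD{3} pair $(V,\mc{S})$. No member of $\mc{S}$ contains $\Z^2$, so $2\chi(V)=\sum_{S\in\mc{S}}\chi(S)<0$. Hence $\chi(H)<0$. For infinite groups of type $FP$ and dimension at most $2$ we have $\chi=b_2^{(2)}-\bone$ by Eckmann \cite{Eck86,Eck96}.
\end{proof}

The next statement combines \cite{BM} with the solution of Cannon's conjecture \cite{Cannon}.

\begin{theorem}\label{thm:cannon}
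A hyperbolic \PD{3} group is the fundamental group of a closed hyperbolic $3$--manifold.
\end{theorem}

\subsection{Coarse separation}
A \emph{book} is a union of $k\geq2$ half-planes, its \emph{pages}, along their common boundary. We require a bounded geometry triangulation in which the union of any two pages is uniformly contractible and coarsely embedded. The following is a consequence of coarse Alexander duality.

\begin{theorem}[{\cite[Section 7]{KK}}]\label{thm:book}
Let $B$ be a book with $k$ pages, coarsely embedded in the Cayley graph of a \PD{3} group. For large $r$, the points sufficiently far from $B$ lie in exactly $k$ components of the complement of $N_r(B)$, and each of these contains points arbitrarily far from $B$. The pages can be cyclically ordered so that the frontiers of these components are at finite Hausdorff distance from the unions of two consecutive pages.
\end{theorem}

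When $k=2$ we call the two components the \emph{sides} of the plane $B$.

\subsection{Actions on $\R$--trees}
\begin{theorem}[Rips, Sela \cite{Sela}, Guirardel \cite{Gui}]\label{thm:rips}
Let $V$ be a finitely generated, torsion-free, one-ended group containing no $\Z^2$. Suppose $V$ acts on an $\R$--tree with trivial arc stabilizers and no global fixed point. Then $V$ has a nontrivial splitting over $\Z$ in which every finitely generated subgroup fixing a point of the $\R$--tree is elliptic.
\end{theorem}

Indeed, the minimal subtree decomposes into simplicial, axial and surface pieces. A simplicial piece would give a free splitting, and an axial piece would give a $\Z^2$. So there is a surface piece, and we split along an essential two-sided curve in it.

\subsection{$\ell^2$--cohomology}\label{ss:l2}
For a connected oriented graph $\Xi$, let $Z(\Xi)$ be the space of square summable functions on the edges which are of the form $du$. It is the orthogonal complement of the finite cycles. If a group $P$ acts freely and cocompactly on $\Xi$, then the space $\mc{H}=Z(\Xi)\ominus\overline{d\ell^2(\Xi)}$ has von Neumann dimension $\bone(P)$.

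We also use dimensions of random spaces; see \cite{Gab} and \cite[Section 5]{AL}. Let $\Xi_0$ be a set of orbit representatives for the vertices. Let $I$ be a $P$--invariant random set which maps equivariantly to the vertices of $\Xi$, with fibers of finite expected size. An equivariant random closed subspace $L\subset\ell^2(I)$ has dimension
\[ \dim L=\mathbb{E}\sum_{i\text{ over }\Xi_0}\|\operatorname{pr}_L1_i\|^2 .\]
This dimension satisfies rank--nullity for bounded equivariant operators, and it vanishes only if $L=0$ almost surely.

\section{Minimal walls}\label{sec:walls}
In this section and the next, $(V,\mc{S})$ is a \PD{3} pair with $\mc{S}\neq\emptyset$. Chains and cochains have coefficients in $\F$, and $|c|$ is the size of the support of $c$.

\subsection{Fillings and cuts}
Let $X$ be the $2$--skeleton of a Rips complex of $V$. Take the parameter so large that $H_1(X;\F)=0$ and each coset $gS$, with $S\in\mc{S}$, spans a connected graph. Let $Y$ be obtained from $X$ by coning off these graphs. Then $H_1(Y;\F)=0$, and $V$ acts freely and with finitely many orbits on the edges and triangles of $Y$. Let $E$ be the set of edges and $E_0$ a set of orbit representatives. Let $d\geq 1$ bound the number of triangles containing an edge.

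The chain complex of $Y$ relative to the cone points extends, by finitely generated free modules in degrees at least $3$, to a complex computing the cohomology of $(V,\mc{S})$. Its finitely supported cochains compute $H^*(V,\mc{S};\F V)$, which vanishes in degrees $1$ and $2$. This has two consequences.
\begin{itemize}
\item[(H1)] If a set of vertices has finite coboundary, then it or its complement is finite and contains no cone point.
\item[(H2)] There is a function $\varphi$ such that every finitely supported $2$--cocycle $c$ equals $\delta b$ for some $b$ with $|b|\leq\varphi(|c|)$.
\end{itemize}
For the bound in (H2), note that $c$ is a sum of at most $|c|$ cocycles whose diameters are bounded in terms of $|c|$. There are finitely many orbits of these.

\begin{lemma}\label{lem:linear}
Suppose there is a constant $C$ such that every finitely supported $2$--cocycle $c$ equals $\delta b$ for some $b$ with $|b|\leq C|c|$. Then $V$ is hyperbolic.
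\end{lemma}
\begin{proof}
By duality, the cochain complex above, graded by $3-*$, is equivariantly chain homotopy equivalent to a free resolution of $\F$ of finite type extending $C_*(X)$; compare \cite[Section 4.1]{MW}. An equivariant map of finitely generated free modules multiplies sizes of supports by at most a constant. It follows that every $1$--cycle $z$ in $X$ bounds a chain of size at most $C'|z|$.

Let $\pi$ be an edge path in $X$ and $\sigma$ a geodesic with the same endpoints. Suppose a vertex $m$ of $\sigma$ is at distance at least $t$ from $\pi$, and let $\Phi$ be a filling of $\pi+\sigma$. For $0<r<t-1$, consider the edges joining the spheres of radii $r$ and $r+1$ about $m$. Every triangle has zero or two of them. The cycle $\pi+\sigma$ has exactly two, and they are $2r$ apart. So $\Phi$ contains at least $r$ triangles having such edges. Different values of $r$ give different triangles. Therefore the length of $\pi$ is bounded below by a quadratic function of $t$. This implies hyperbolicity by Bonk's detour criterion \cite{Bonk}.
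\end{proof}

\subsection{Energy}
Identify each edge of $Y$ with $[0,1]$. A \emph{configuration} is a set $\xi$ of points in the interiors of edges, with finitely many on each edge. A triangle is \emph{even} or \emph{odd} according to the number of points of $\xi$ on its boundary. We call $\xi$ \emph{even} if every triangle is even. Since $H_1(Y;\F)=0$, an even configuration divides the graph $Y^{(1)}$ into two \emph{sides}, which alternate at each of its points.

A subset of $Y^{(1)}$ is \emph{bounded} if it lies in finitely many edges and contains no cone point. By (H1), if the frontier of a subset is a finite configuration, then the subset or its complement is bounded.

\begin{definition}
The \emph{energy} of a configuration is the sum of the following terms.
\begin{enumerate}
\item A point at position $s$ on an edge contributes $d/(s(1-s))$.
\item An even triangle contributes $a(3-a)$. Here its boundary is colored with two colors which alternate at the points of the configuration, and $a$ is the total length of one color.
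\end{enumerate}
A configuration is \emph{minimal} if no change of finitely many points, preserving the set of odd triangles, lowers the energy. Only finitely many terms are affected, so this makes sense for infinite configurations.
\end{definition}

A point costs at least $4d$. A change on one edge which preserves parity alters the triangle terms by at most $9d/4$. So we lower the energy by deleting two points on the same edge, and also by moving a point to the midpoint if it lies outside a certain compact symmetric interval $J\subset(0,1)$. Thus minimal configurations belong to the compact space
\[ \mc{Z}=(J\sqcup\{\emptyset\})^E .\]
We often identify $\xi\in\mc{Z}$ with the set of edges it meets. For a given number of points there are finitely many patterns of incidence with triangles. So for each finitely supported coboundary $c$, there is a finite configuration of least energy whose set of odd triangles is $c$.

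Call two edges \emph{adjacent} if they lie in a common triangle. This makes $E$, and each $\xi\in\mc{Z}$, into a graph of bounded degree.

\begin{definition}
A \emph{wall} is a nonempty, connected, even, minimal configuration.
\end{definition}

Walls are infinite, since a finite one could be deleted. Every component $W$ of an even minimal configuration $\xi$ is a wall. To see this, note that $a(3-a)$ measures the pairs of boundary points with different colors. So every term of the energy is subadditive under symmetric difference. Every term is also additive over the components of $\xi$. A change lowering the energy of $W$ would therefore lower that of $\xi$.

\begin{lemma}\label{lem:thick}
There is a function $f$ such that $|U|\leq f(|\delta U|)$ for every finite subset $U$ of a wall.
\end{lemma}
\begin{proof}
By (H2), $\delta U=\delta b$ with $|b|\leq\varphi(|\delta U|)$. Delete $U$ from the wall, and take the symmetric difference with the midpoints of the edges of $b$. The result is even. We have saved at least $4d|U|$, at a cost bounded in terms of $|\delta U|$.
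\end{proof}

The positions of the points were introduced to obtain the following maximum principle.

\begin{lemma}\label{lem:max}
Let $A$ and $A'$ be sides of walls $W$ and $W'$. If $K=A\cap A'$ is bounded, then it is empty.
\end{lemma}
\begin{proof}
Replace $A$ and $A'$ by $A\setminus K$ and $A'\setminus K$, ignoring isolated points. This changes each wall at finitely many points, and does not increase the sum of the point terms. On a triangle $\tau$, the sum of the two terms drops by twice the product of the lengths of $\partial\tau\cap K$ and $\partial\tau\setminus(A\cup A')$. Both walls are minimal, so neither energy changes. Hence the frontiers of $A\setminus K$ and $A'\setminus K$ are also minimal.

Suppose $K\neq\emptyset$. Its frontier is a nonempty finite subset of $W\cup W'$, and by symmetry we may assume it meets $W$. Since $W$ is connected and infinite, there are adjacent points $p,q\in W$ with $p$ in the frontier of $K$ and $q$ not. Let $B$ be $A$ or $A\setminus K$, and move $q$ so as to enlarge $B$. The derivative of the energy is
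\[ \kappa+\sum_{\tau\ni q}\bigl(3-2\operatorname{length}(B\cap\partial\tau)\bigr), \]
where $\kappa$ does not depend on $B$. By minimality it vanishes for both choices of $B$. This is impossible, because $K$ contains an interval next to $p$.
\end{proof}

\subsection{An invariant measure on walls}
From now until the end of Section \ref{sec:subgroup} we make the following assumption.

\begin{assumption}
$V$ is not hyperbolic.
\end{assumption}

By Lemma \ref{lem:linear}, there are finite minimal configurations $\xi_n$ with $o(|\xi_n|)$ odd triangles. Define $V$--invariant measures on the locally compact space $\mc{Z}\setminus\{\emptyset\}$ by
\[ \nu_n=\frac1{|\xi_n|}\sum_{g\in V}\delta_{g\xi_n}. \]
The sets $\{\xi\mid e\in\xi\}$ are compact and open, and $\sum_{e\in E_0}\nu_n\{\xi\mid e\in\xi\}=1$. After passing to a subsequence, $\nu_n$ converges vaguely to an invariant measure $\nu$ with the same normalization. Minimality is a closed condition, and the proportion of odd triangles tends to zero. So $\nu$--almost every configuration is even and minimal.

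For a Borel set $\mc{B}$ of walls, let $\mu(\mc{B})$ be the $\nu$--integral of the number of components which belong to $\mc{B}$. Then $\mu$ is invariant and
\begin{equation}\label{eq:norm}
\sum_{e\in E_0}\mu\{W\mid e\in W\}=1 .
\end{equation}
A $\mu$--random wall, rooted at an edge of $E_0$, is a unimodular random graph. That is, it satisfies the mass transport principle \cite{AL}.

\begin{lemma}\label{lem:flow}
Almost every wall $W$ has the following property. If $B\subset W$ has finite boundary, and $B$ and $W\setminus B$ are infinite, then $W$ carries a square summable flow without sources or sinks whose flux into $B$ is nonzero.
\end{lemma}
\begin{proof}
There is nothing to prove for one-ended walls. In almost every two-ended wall, mass transport shows that separating sets of some fixed diameter occur arbitrarily far out in both ends. This contradicts Lemma \ref{lem:thick}. So we may assume $W$ has at least three ends.

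An amenable unimodular random graph has at most two ends. A non-amenable one has a nonempty invariant random subgraph $\omega$ with positive isoperimetric constant. Both facts are in \cite[Section 8]{AL}, and we apply them to each ergodic component. The set $B\cap\omega$ is infinite. Otherwise, if each vertex sent unit mass to its nearest points of $\omega$, some vertex would receive infinite mass. Since $B$ has finite boundary, $B\cap\omega$ contains a transient graph. The same holds for $W\setminus B$. Now join a unit flow from infinity in $W\setminus B$ to a unit flow to infinity in $B$ by a finite path.
\end{proof}

\section{A subgroup carrying the walls}\label{sec:subgroup}
In this section we prove Theorem \ref{thm:pair}. Since $\bone(\Z^2)=0$, we may add the following assumption.

\begin{assumption}
$V$ contains no $\Z^2$.
\end{assumption}

\subsection{Tied walls}
\begin{definition}
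Two walls are \emph{nested} if a side of one is disjoint from a side of the other. They are \emph{separate} if they are nested and only finitely many triangles meet both. Otherwise they are \emph{tied}.
\end{definition}

Note that every wall is tied to itself.

\begin{lemma}\label{lem:separate}
Suppose only finitely many triangles meet both $W$ and $W'$, and each of these walls has all but finitely many of its points on one side of the other. Then $W$ and $W'$ are separate. In particular, walls which meet no common triangle are separate.
\end{lemma}
\begin{proof}
Let $A$ be the side of $W$ containing only finitely many points of $W'$, and choose $A'$ symmetrically. Then $A\cap A'$ has finite frontier. Its complement contains $W$, so is unbounded. Hence $A\cap A'$ is bounded, and Lemma \ref{lem:max} applies. The last statement follows because walls are connected.
\end{proof}

\begin{lemma}\label{lem:tied}
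The set of tied pairs has positive $\mu\times\mu$--measure.
\end{lemma}
\begin{proof}
Suppose not. Define the distance between two vertices of $Y$ to be the measure of the set of walls separating them. Almost all pairs of walls are nested. So of the three ways to split four vertices into two pairs, at most one is realized by a set of walls of positive measure. This is the four-point condition. Thus the vertices map equivariantly to an $\R$--tree $T$, which is the union of the segments $I_e$ spanned by the edges $e\in E$. Moreover
\begin{equation}\label{eq:overlap}
\operatorname{length}(I_e\cap I_{e'})=\mu\{W\mid e,e'\in W\},
\end{equation}
since both sides are given by the same expression in the distances between the endpoints.

Arc stabilizers are trivial. Indeed, suppose $g\neq1$ fixes an arc of length $\epsilon>0$ in some $I_e$. By \eqref{eq:overlap}, for every $n$ the pairs of walls which both contain $e$ and $g^ne$ have measure at least $\epsilon^2$. These pairs all lie in one set of finite measure. So a set of pairs of positive measure share infinitely many edges, contrary to our supposition.

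There is no global fixed point. For suppose $o$ is one. Every other point of $T$ has trivial stabilizer, and a segment has at most two points at a given distance from $o$. So a point other than $o$ lies in at most $2|E_0|$ of the segments $I_{e'}$. Then the sum of \eqref{eq:overlap} over $e'$ is finite for every $e$. This contradicts the fact that walls are infinite.

Each $S\in\mc{S}$ fixes a cone point, and so fixes a point of $T$. By Theorem \ref{thm:rips}, $V$ acts without a global fixed point on a simplicial tree with edge set $V/C$, where $C\cong\Z$ and each $S$ is elliptic. Assign fixed vertices to the cosets $gS$ equivariantly. Let $\Delta$ be the kernel of the augmentation $\bigoplus_{\mc{S}}\F[V/S]\to\F$. Sending a difference of two cosets to the path between their vertices gives a nonzero element of
\[ \operatorname{Hom}_V(\Delta,\F[V/C])=H^1(V,\mc{S};\F[V/C])\cong H_2(C;\F)=0. \]
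This contradiction proves the lemma.
\end{proof}

Call a measurable set $\mc{B}$ of walls \emph{saturated} if almost no pair in $\mc{B}\times\mc{B}^c$ is tied. The saturated sets form a $V$--invariant $\sigma$--algebra, which we consider modulo null sets. This $\sigma$--algebra has an atom. Otherwise, for a finite measure equivalent to $\mu$, there would be partitions into saturated sets of arbitrarily small measure, contradicting Lemma \ref{lem:tied}.

Fix an atom $\mc{A}$, and let $P<V$ be its stabilizer. Distinct translates of $\mc{A}$ are disjoint. Put
\[ m(e)=\mu\{W\in\mc{A}\mid e\in W\},\qquad \Xi=\{e\in E\mid m(e)>0\}. \]
We regard $\Xi$ as a graph, under adjacency. Almost every wall of $\mc{A}$ lies in $\Xi$. By Lemma \ref{lem:separate}, those lying in a given component of $\Xi$ form a saturated set. So $\Xi$ is connected.

\subsection{Cocompactness}
The next argument is a measured form of Kneser finiteness.

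\begin{prop}\label{prop:cocompact}
$P$ acts cocompactly on $\Xi$. In particular, $P$ is infinite and finitely generated.
\end{prop}
\begin{proof}
Let $\mc{A}'\neq\mc{A}$ be a translate of $\mc{A}$. For almost every $W\in\mc{A}$, almost every $W'\in\mc{A}'$ is separate from $W$. In that case exactly one side $A$ of $W$ contains a side of $W'$, and we say $W'$ \emph{lies in} $A$. Two walls lying in opposite sides of $W$ are separate: they are nested, and any triangle meeting both also meets $W$. Since $\mc{A}'$ is an atom, almost all of its walls lie in the same side of $W$. The same holds with $\mc{A}$ and $\mc{A}'$ exchanged.

A wall which meets a triangle cuts off one of its vertices. Say that $\mc{A}$ \emph{branches} at a triangle if at least two vertices are each cut off by a subset of $\mc{A}$ of positive measure. We claim that $\mc{A}$ and $\mc{A}'$ cannot branch at the same triangle $xyz$. If they did, some vertex, say $x$, would be cut off by both. Choose generic $W\in\mc{A}$ and $W'\in\mc{A}'$ cutting off $x$, with sides $A$ and $A'$ containing $x$. Both sides miss the edge $yz$, so one contains the other, say $A'\subset A$. Then almost all walls of $\mc{A}'$ lie in $A$. But a set of them of positive measure meets $yz$. This proves the claim.

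It follows that the triangles at which $\mc{A}$ branches form finitely many $P$--orbits. On any other triangle, $m$ vanishes on one edge and takes equal values on the other two. Since $\Xi$ is connected, $m$ takes only finitely many values. On the other hand, $\sum_{e\in P\backslash\Xi}m(e)\leq1$ by \eqref{eq:norm}. So $P\backslash\Xi$ is finite.
\end{proof}

\subsection{Coning off limits of finite sets}
The \emph{pieces} of $\xi\in\mc{Z}$ are the components of the graph $\xi\cap\Xi$. Let $\Pi$ be a Poisson process of configurations with intensity $\lambda\nu$, for some $\lambda>0$. Almost surely, every wall of $\mc{A}$ which is a component of a member of $\Pi$ is one of its pieces. We call these the \emph{$\mc{A}$--walls of $\Pi$}.

\begin{definition}
A real function $u$ on the vertices of $\Xi$, with $du\in Z(\Xi)$, is \emph{adapted} to $\Pi$ if there are constants $c_Q$, one for each piece $Q$ of each member of $\Pi$, such that
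\[ \sum_Q\sum_{x\in Q}|u(x)-c_Q|^2<\infty. \]
\end{definition}

The following is the key lemma. It uses that $\nu$ is a limit of measures on finite sets.

\begin{lemma}\label{lem:dense}
Almost surely, the gradients of adapted functions are dense in $Z(\Xi)$.
\end{lemma}
\begin{proof}
Orient the edges of $\Xi$ invariantly. Form a graph $\Xi(\Pi)$ by adding, for each piece $Q$ of each member of $\Pi$, a new vertex and an edge to it from each point of $Q$. The gradients of adapted functions form the image of the restriction map $Z(\Xi(\Pi))\to Z(\Xi)$. The kernel is the orthogonal sum of one line for each finite piece. So the closure of the image has dimension $\mathbb{E}\,D(\Pi)$, where
\[ D(\Pi)=\sum_{a}\|\operatorname{pr}_{Z(\Xi(\Pi))}1_a\|^2-\sum_{x\in\Xi_0}\sum_{Q\ni x}\frac1{|Q|}. \]
Here $a$ runs over the edges of $\Xi(\Pi)$ starting in the set $\Xi_0$ of orbit representatives.

The same formula applies to a Poisson process $\Pi_n$ of intensity $\lambda\nu_n$. Its pieces are connected and have at most $|\xi_n|$ vertices. Fix $u$ with $du\in Z(\Xi)$, and let $c_Q$ be the mean of $u$ on $Q$. Then $\sum_{x\in Q}|u(x)-c_Q|^2$ is at most $|\xi_n|^2$ times the sum of $|du|^2$ over the edges of $Q$. An edge lies in at most $\lambda$ pieces on average, so $u$ is almost surely adapted to $\Pi_n$. Applying this to a countable dense set of gradients gives $\mathbb{E}\,D(\Pi_n)=\dim Z(\Xi)$.

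Since $\nu_n\to\nu$ vaguely, we can couple the processes so that $\Pi_n\to\Pi$ almost surely. Two points of a piece are joined by a finite path in that piece. Hence each finite cycle of $\Xi(\Pi)$ is present in $\Xi(\Pi_n)$ for all large $n$. Now
\[ \|\operatorname{pr}_{Z(\Xi(\Pi))}1_a\|^2=\inf\{\|1_a-z\|^2\mid z\text{ a finite real cycle in }\Xi(\Pi)\}, \]
so the first sum in $D$ is upper semicontinuous. The second sum is continuous, because a finite piece is eventually reproduced exactly, and the pieces approaching an infinite piece have sizes tending to infinity. Finally, $|D(\Pi_n)|$ is at most the number of edges starting in $\Xi_0$, which has uniformly bounded second moment. Therefore
\[ \mathbb{E}\,D(\Pi)\geq\limsup_n\mathbb{E}\,D(\Pi_n)=\dim Z(\Xi). \qedhere\]
\end{proof}

\begin{lemma}\label{lem:equal}
Almost surely the following holds. If $u$ is adapted and $W,W'$ are tied $\mc{A}$--walls of $\Pi$, then $c_W=c_{W'}$.
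\end{lemma}
\begin{proof}
Suppose $c_W\neq c_{W'}$. The function $u$ tends to $c_W$ along $W$ and to $c_{W'}$ along $W'$, and $du$ tends to zero. So only finitely many triangles meet both walls.

Let $A$ be a side of $W$. For $e\in\Xi$, set $v(e)=u(e)-c_W$ if the edge $e$ is contained in $A$, and $v(e)=0$ otherwise. If $e$ is contained in $A$ and an adjacent edge $e'$ is not, then $e'\in W$. Since $u-c_W$ is square summable on $W$, it follows that $dv\in Z(\Xi)$.

Let $B$ be the set of edges of $W'$ contained in $A$. It has finite boundary in $W'$. On $W'$, the function $v$ differs from $(c_{W'}-c_W)1_B$ by a square summable function.

Let $\theta$ be a square summable flow on $W'$ without sources or sinks. Any adapted function is, on $W'$, a constant plus a square summable function. So its gradient is orthogonal to $\theta$. By Lemma \ref{lem:dense}, $dv$ is orthogonal to $\theta$ as well. Thus $\theta$ has zero flux into $B$. By Lemma \ref{lem:flow}, either $B$ or $W'\setminus B$ is finite.

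The same argument applies with the walls exchanged. By Lemma \ref{lem:separate}, they are separate.
\end{proof}

\begin{prop}\label{prop:vanish}
$\bone(P)=0$.
\end{prop}
\begin{proof}
Take a Poisson process of configurations with marks in $(0,\infty)$, whose intensity is the product of $\nu$ and Lebesgue measure. Let $\Pi^\lambda$ consist of the members with mark at most $\lambda$.

We first show that, almost surely, any two $\mc{A}$--walls of the whole process are joined by a finite chain of its $\mc{A}$--walls in which consecutive ones are tied. For $W\in\mc{A}$, let $\mc{B}_1$ be the set of walls in $\mc{A}$ tied to $W$. Let $\mc{B}_{k+1}$ be the set of walls in $\mc{A}$ tied to a subset of $\mc{B}_k$ of positive measure. For almost every $W$, the set $\mc{B}_1$ has positive measure. Indeed, every measurable set of exceptions is saturated, so otherwise $\mc{A}$ would be a single wall, which is tied to itself. The union of the $\mc{B}_k$ is saturated, so it equals $\mc{A}$.

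Thus if $W$ and $W'$ come from different members of the process, then almost surely $W'\in\mc{B}_k$ for some $k$. If $k>1$, the rest of the process has infinite intensity, so it contains a wall of $\mc{B}_{k-1}$ tied to $W'$. Continuing in this way gives a chain. Two walls from the same member are both joined to a third.

For $x\in\Xi$, let $W_x$ be the $\mc{A}$--wall through $x$ with least mark. Call an edge $xy$ of $\Xi$ \emph{bad} unless $W_x$ and $W_y$ are joined by a chain lying entirely in $\Pi^\lambda$. The probability that a given edge is bad tends to zero as $\lambda\to\infty$.

Let $u$ be adapted to $\Pi^\lambda$. Set $\bar u(x)=c_{W_x}$ if $W_x$ has mark at most $\lambda$, and $\bar u(x)=u(x)$ otherwise. Then $u-\bar u$ is square summable, so $du$ and $d\bar u$ have the same projection to the space $\mc{H}$ of Section \ref{ss:l2}. By Lemma \ref{lem:equal}, $d\bar u$ is supported on bad edges. By Lemma \ref{lem:dense}, the projection from $\ell^2$ of the bad edges to $\mc{H}$ therefore has dense image. So $\bone(P)=\dim\mc{H}$ is at most the expected number of bad edges starting in $\Xi_0$. Now let $\lambda\to\infty$.
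\end{proof}

\subsection{Proof of Theorem \ref{thm:pair}}
By Propositions \ref{prop:cocompact} and \ref{prop:vanish}, the subgroup $P$ is infinite and finitely generated, with $\bone(P)=0$. Suppose $P\cong\Z$. Then $\Xi$ is exhausted by finite sets whose boundaries have bounded size. Intersect these with a wall $W\subset\Xi$. We obtain arbitrarily large finite sets $U\subset W$ with $|\delta U|$ bounded, contrary to Lemma \ref{lem:thick}. So $P$ is not cyclic. \qed

\section{Splittings of \PD{3} groups}\label{sec:comb}
\subsection{The vertex groups}
\begin{definition}
A group $H$ is \emph{tame} if it is hyperbolic, its finitely generated subgroups are quasiconvex, and $H_2(H;\Q)$ is spanned by fundamental classes of closed orientable surface subgroups.
\end{definition}

\begin{prop}\label{prop:tame}
Let $G$ be a \PD{3} group containing no $\Z^2$. Every finitely generated, almost coherent subgroup of infinite index in $G$ is tame.
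\end{prop}
\begin{proof}
Infinite cyclic groups are tame, and tameness passes to finite free products and to overgroups of finite index. So it suffices to treat a one-ended subgroup $V$. By Theorem \ref{thm:KK}, $V$ belongs to a \PD{3} pair $(V,\mc{S})$. After passing to a subgroup of index at most two, we may assume this pair is orientable. By Lemma \ref{lem:chi}, every finitely generated non-cyclic subgroup of $V$ has $\bone>0$. So $V$ is hyperbolic by Theorem \ref{thm:pair}.

For each $S\in\mc{S}$, choose a compact orientable hyperbolic $3$--manifold $M_S$ with connected totally geodesic boundary of the same genus as $S$. Amalgamate $\pi_1M_S$ with $V$ along $S$. The resulting group $\hat V$ is an orientable \PD{3} group \cite{BE}. Each $\pi_1M_S$ is hyperbolic relative to $S$. By Dahmani's combination theorem \cite[Theorem 0.1]{Dah}, each successive amalgam is hyperbolic relative to the previous one. So $\hat V$ is hyperbolic and $V$ is quasiconvex in it \cite{Osin}.

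By Theorem \ref{thm:cannon} applied to $\hat V$, the group $V$ is a convex cocompact Kleinian group of infinite covolume. Its finitely generated subgroups are quasiconvex by a theorem of Thurston \cite[Proposition 7.1]{Morgan}. Its second homology is spanned by closed orientable incompressible surfaces in $\mathbb{H}^3/V$.
\end{proof}

An action of a torsion-free group on a tree is \emph{acylindrical} if all sufficiently long segments have trivial pointwise stabilizer. Most of this section is devoted to the following.

\begin{theorem}\label{thm:comb}
Let $G$ be an orientable \PD{3} group containing no $\Z^2$. Suppose $G$ acts cocompactly and without inversions on a tree $T$, with tame vertex and edge stabilizers. Then either the action is acylindrical, or $G$ has a finite index subgroup $K\rtimes\Z$ with $K$ a closed surface group.
\end{theorem}

\subsection{Surfaces in the edge groups}
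Fix $G$ and $T$ as in Theorem \ref{thm:comb}. We work in a Cayley graph of $G$. To each vertex or edge $c$ of $T$, assign equivariantly a coset $X_c\subset G$ on which $G_c$ acts simply transitively. With their own word metrics, these cosets are uniformly hyperbolic and uniformly coarsely embedded in $G$. An orbit map $G\to T$ is Lipschitz and sends each $X_c$ uniformly close to $c$. If the edge $e$ is incident to $v$, then $X_e$ is quasi-isometrically embedded in $X_v$ by a map moving points a bounded distance in $G$. So we may write $\partial X_e\subset\partial X_v$.

\begin{lemma}\label{lem:surfaces}
There are a constant $R$ and an equivariant family of pairs $(e,\Sigma)$, with finitely many orbits, having the following properties.
\begin{enumerate}
\item $e$ is an edge of $T$, and $\Sigma\subset X_e$ is an orbit of a closed orientable surface subgroup $S_\Sigma<G_e$.
\item There is a function $h_\Sigma\colon G\to\Q$ whose gradient depends equivariantly on $(e,\Sigma)$ and vanishes outside $N_R(\Sigma)$.
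\item If $x,y\notin N_R(X_e)$ project to opposite sides of $e$, then $h_\Sigma(x)\neq h_\Sigma(y)$ for some pair $(e,\Sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat one edge $e$ in each orbit, and we may take $X_e=G_e$. For any subgroup $H$, duality and Shapiro's lemma give
\[ H^1(G;\Q[G/H])\cong H_2(H;\Q), \]
naturally with respect to inclusions of subgroups. Let $c(x,y)$ be a homogeneous cocycle with values in $\Q[G/H]$. Its coefficient at the trivial coset has the form $h(y)-h(x)$, where the gradient of $h$ is $H$--invariant and supported near $H$. If $c$ is a coboundary, then $h$ itself can be taken to be supported near $H$.

The signed crossings of the translates of $e$ define such a cocycle for $H=G_e$. Its function $h$ is the indicator of one side of $e$. By tameness, the corresponding homology class is a finite sum $\sum_jq_j[S_j]$ of classes of surface subgroups. Let $h_j$ be the function of a cocycle dual to $[S_j]\in H_2(S_j;\Q)$. By naturality, for $x$ and $y$ outside some neighborhood of $G_e$ we have
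\[ h(y)-h(x)=\sum_jq_j\sum_{aS_j\in G_e/S_j}\bigl(h_j(a^{-1}y)-h_j(a^{-1}x)\bigr). \]
Take the sets $\Sigma$ to be the cosets $aS_j$.
\end{proof}

We call these sets the \emph{surfaces at $e$}. Since $G$ contains no $\Z^2$, we may identify each $\Sigma$, up to quasi-isometry, with a hyperbolic plane on which $S_\Sigma$ acts cocompactly. Its boundary $\partial\Sigma\subset\partial X_e$ is a circle.

\subsection{Axes and planes}
Let $\sigma$ be a geodesic in $T$ containing an edge $e$. Let $\Lambda_\sigma\subset\partial X_e$ be the set of points which, under the successive identifications along $\sigma$, belong to $\partial X_{e'}$ for every edge $e'$ of $\sigma$. We can view $\Lambda_\sigma$ in the boundary of any edge of $\sigma$.

The limit set of an intersection of two quasiconvex subgroups is the intersection of their limit sets \cite{GMRS}. So if $\sigma$ is finite, its pointwise stabilizer $G_\sigma$ is quasiconvex in $G_e$, with limit set $\Lambda_\sigma$.

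A \emph{line} is a pair of distinct boundary points. An \emph{axis} is a bi-infinite geodesic $\alpha$ in $T$ such that $\Lambda_\alpha$ contains a line.

\begin{lemma}\label{lem:compact}
Let $\sigma_n$ be geodesics extending at least $n$ edges on each side of $e$. Suppose lines $\ell_n\subset\Lambda_{\sigma_n}$ converge to a line $\ell\subset\partial X_e$. Then $\ell\subset\Lambda_\alpha$ for some axis $\alpha$ through $e$. In particular, if the action is not acylindrical, there is an axis.
\end{lemma}
\begin{proof}
Let $v$ be an endpoint of $e$. The geodesics in $X_v$ with endpoints $\ell_n$ meet a fixed ball. By quasiconvexity, so does the coset of the next edge of $\sigma_n$, after enlarging the ball. So there are only finitely many possibilities for that edge. Continue along $\sigma_n$ and take a diagonal subsequence.

For the last statement, take longer and longer segments with nontrivial, hence infinite, stabilizers. Translate them so that, along a subsequence, they have the same middle edge $e$ and each carries a line passing through a fixed point of $X_e$.
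\end{proof}

Let $\alpha=(e_i)_{i\in\Z}$ be an axis with $e_0=e$, and let $\ell\subset\Lambda_\alpha$ be a line. Choose geodesics $\gamma_i\subset X_{e_i}$ with endpoints $\ell$. Consecutive ones are at uniformly bounded Hausdorff distance, by the Morse lemma in the vertex space between them. Join them by triangulated strips of bounded width. This gives a uniformly contractible plane $F=F(\alpha,\ell)$ of bounded geometry.

The plane $F$ is coarsely embedded in $G$. Indeed, points which are close in $G$ lie on geodesics $\gamma_i$ and $\gamma_j$ with $|i-j|$ bounded, and each $\gamma_i$ is uniformly coarsely embedded. Let $F^+$ and $F^-$ be the half-planes bounded by $\gamma_0$.

The distance from $\gamma_i$ to $X_e$ tends to infinity with $|i|$. So for each surface $\Sigma$ at $e$, and for large $N$, the function $h_\Sigma$ is constant on $\bigcup_{i\geq N}\gamma_i$ and on $\bigcup_{i\leq-N}\gamma_i$. We say that $\Sigma$ \emph{separates} $\alpha$ if these two constants differ. This does not depend on $\ell$. For if two lines share an endpoint, their geodesics in each $X_{e_i}$ come uniformly close, and any two lines in $\Lambda_\alpha$ are joined by a chain of such pairs.

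\begin{lemma}\label{lem:sep}
Every axis $\alpha$ through $e$ is separated by some surface at $e$. If $\Sigma$ separates $\alpha$, then $\Lambda_\alpha\subset\partial\Sigma$.
\end{lemma}
\begin{proof}
The first statement is Lemma \ref{lem:surfaces}(3). Suppose an endpoint of a line $\ell\subset\Lambda_\alpha$ is not in $\partial\Sigma$. Then $\gamma_0$ has points arbitrarily far from $\Sigma$. Through each point of $\gamma_0$ there is a path from $\gamma_{-N}$ to $\gamma_N$ whose length is bounded in terms of $N$. One of these paths misses $N_R(\Sigma)$, so $\Sigma$ does not separate $\alpha$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\alpha$ and $\alpha'$ be axes through $e$, both separated by $\Sigma$. If a line $\ell\subset\Lambda_\alpha$ crosses a line $\ell'\subset\Lambda_{\alpha'}$ in the hyperbolic plane $\Sigma$, then $\alpha=\alpha'$.
\end{lemma}
\begin{proof}
Let $F=F(\alpha,\ell)$, and let $\Sigma^\pm$ be the half-planes of $\Sigma$ bounded by $\ell$. After adding strips of bounded width, $F^\pm$ and $\Sigma^\pm$ are the pages of a book. The book is coarsely embedded, since a point of $F$ near $X_e$ is near $\gamma_0$. Apply Theorem \ref{thm:book}.

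The pages $F^+$ and $F^-$ are not consecutive. Otherwise $h_\Sigma$, which is constant on the complementary component between them, would take the same value far out in both. So each of the four components is adjacent to $\Sigma^+$ or to $\Sigma^-$.

The points of $\Sigma^+$ far from $\ell$ all lie in one side of $F$, and likewise for $\Sigma^-$. If these sides were the same, that side would contain all four components. It would also contain all points which are near $\Sigma$ and far from $F$. So it would contain every point far from $F$, which is false. Hence the two ends of $\ell'$ lie in opposite sides of $F$.

Now suppose $\alpha\neq\alpha'$, say their positive rays diverge. Let $F'=F(\alpha',\ell')$ and fix a large $r$. The set $F'^+\cap N_r(F)$ projects to a bounded part of $T$. So it lies near both $\gamma_0$ and $\gamma_0'$. These geodesics have no common endpoint, so the set is bounded. The two ends of $\gamma'_0$ can therefore be joined in $F'^+$ outside $N_r(F)$. This is a contradiction.
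\end{proof}

For an axis $\alpha$ separated by $\Sigma$, let $C_\alpha\subset\Sigma$ be the convex hull of $\Lambda_\alpha$. Consider the boundary geodesics of all these hulls, including the hulls which are single geodesics. By Lemma \ref{lem:cross}, no two of them cross. So their closure is an $S_\Sigma$--invariant geodesic lamination $\mc{L}_\Sigma$.

A geodesic which meets the interior of $C_\alpha$ crosses some line in $\Lambda_\alpha$. So this interior, if nonempty, is a complementary region of $\mc{L}_\Sigma$. A geodesic lamination on a closed hyperbolic surface has finitely many closed leaves and finitely many complementary regions, each with finitely generated fundamental group \cite{CB}.

\begin{lemma}\label{lem:periodic}
If there is an axis, then there are an axis $\alpha$, an edge $e$ of $\alpha$, and a nontrivial $z\in G_e$ whose fixed points lie in $\Lambda_\alpha$.
\end{lemma}
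\begin{proof}
By Lemma \ref{lem:sep}, $\mc{L}_\Sigma$ is nonempty for some surface $\Sigma$ at some edge $e$. Choose a minimal sublamination of its image in $S_\Sigma\backslash\Sigma$, and let $\ell$ be a lift of a leaf. By Lemma \ref{lem:compact}, $\ell\subset\Lambda_\alpha$ for some axis $\alpha$ through $e$. If the leaf is closed, we are done. Otherwise the sublamination fills a subsurface. Let $S_0<S_\Sigma$ be the stabilizer of the lift of this subsurface containing $\ell$.

We now argue as Scott and Swarup do in \cite{SS}. Let $\sigma\subset\alpha$ be a finite segment containing $e$. The group $H=G_\sigma\cap S_\Sigma$ is finitely generated, and its limit set contains $\ell$. By Scott's theorem \cite{Scott78}, its convex core embeds in a finite cover of $S_\Sigma\backslash\Sigma$. The closure of the image of $\ell$ in this cover lies in the core, and fills a component of the preimage of the subsurface. So $H$ contains a finite index subgroup of $S_0$. Hence the limit set of $S_0$ lies in every $\Lambda_\sigma$, and so in $\Lambda_\alpha$. Take any nontrivial $z\in S_0$.
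\end{proof}

\subsection{Proof of Theorem \ref{thm:comb}}
Suppose the action is not acylindrical. Lemmas \ref{lem:compact} and \ref{lem:periodic} give an axis $\alpha=(e_i)$ and a nontrivial $z\in G_{e_0}$ whose pair of fixed points $\ell$ lies in $\Lambda_\alpha$. Orient the edges $e_i$ along $\alpha$. For each $i$, choose a surface $\Sigma_i$ at $e_i$ which separates $\alpha$, and let $C_i\subset\Sigma_i$ be the convex hull of $\Lambda_\alpha$. By quasiconvexity, each $S_{\Sigma_i}$ contains a nontrivial power of $z$.

\smallskip\noindent\emph{Case 1: $\Lambda_\alpha$ has at most three points.}
Then $\ell$ is a boundary geodesic of each $C_i$, so it projects to a closed leaf of $\mc{L}_{\Sigma_i}$. Thus the triples $(e_i,\Sigma_i,\ell)$ fall into finitely many $G$--orbits. Let $g$ take the $i$th triple to the $j$th, with $i\neq j$. Then $g$ commensurates $\langle z\rangle$. It acts hyperbolically on $T$, since $e_i$ and $e_j$ are coherently oriented.

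The group $Q=\langle z,g\rangle$ is therefore not cyclic. It preserves the subtree of points fixed by some nontrivial power of $z$. Each stabilizer in $Q$ of a vertex or edge of this subtree commensurates an infinite cyclic subgroup of a torsion-free hyperbolic group, and so is infinite cyclic. Hence $Q$ is the fundamental group of a finite graph of infinite cyclic groups. It is finitely presented, has $\chi(Q)=0$, and has dimension at most $2$, so it has infinite index in $G$. This contradicts Lemma \ref{lem:chi}.

\smallskip\noindent\emph{Case 2: $\Lambda_\alpha$ has at least four points.}
Now $\Lambda_\alpha$ contains two crossing lines. By Lemma \ref{lem:cross}, $\alpha$ is the only axis through $e_i$ which is separated by $\Sigma_i$ and has hull $C_i$. The interior of $C_i$ is a complementary region of $\mc{L}_{\Sigma_i}$, so the triples $(e_i,\Sigma_i,C_i)$ fall into finitely many $G$--orbits. An element $g$ taking one triple to another preserves $\alpha$ and translates along it. So $g$ normalizes the pointwise stabilizer $K$ of $\alpha$, and $G$ contains $K\rtimes\Z$.

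Write $S=S_{\Sigma_0}$. Only finitely many surfaces at $e_0$ contain $\ell$ in their boundary, and so only finitely many separate $\alpha$. The group $K$ permutes these, so $K\cap S$ has finite index in $K$. By the uniqueness of $\alpha$, the group $K\cap S$ is the stabilizer of $C_0$ in $S$, and is therefore finitely generated.

It is also nontrivial. A nontrivial power $z^n\in S$ translates along $\ell\subset C_0$ and preserves each side of $\ell$. So the interiors of $C_0$ and $z^nC_0$ meet. Both are complementary regions, so they coincide.

Thus $K$ is a nontrivial free group of finite rank or a closed surface group. In the first case $K\rtimes\Z$ is non-cyclic and finitely presented, with dimension $2$ and Euler characteristic zero. This again contradicts Lemma \ref{lem:chi}. In the second case $K\rtimes\Z$ has dimension $3$, so it has finite index in $G$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
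By Theorem \ref{thm:cannon}, it suffices to show that $G$ is hyperbolic. The hypotheses pass to finite index subgroups, so we may assume that $G$ is orientable.

Since $G$ is of type $FP_2$, the given tree receives an equivariant map from a cocompact $G$--tree $T$ with finitely generated vertex and edge stabilizers \cite[Theorem VI.4.4]{DD}. We may assume there are no inversions. These stabilizers lie in stabilizers of the original tree, so they are almost coherent. They have infinite index, because $G$ has no global fixed point. By Proposition \ref{prop:tame} they are tame, so Theorem \ref{thm:comb} applies.

If the action is acylindrical, then $G$ is an acylindrical finite graph of hyperbolic groups with quasiconvex edge groups. It is hyperbolic by the Bestvina--Feighn combination theorem \cite{BF,IKap}. Otherwise $G$ is virtually the fundamental group of a closed surface bundle over the circle. This bundle is atoroidal, so it is hyperbolic by Thurston's theorem \cite{Otal}. \qed

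\begin{proof}[Proof of Corollary \ref{cor:char}]
The conditions are necessary by \cite{Scott73,Agol}. Conversely, Theorem \ref{thm:main} shows that a finite index subgroup is hyperbolic. So the group itself is hyperbolic, and Theorem \ref{thm:cannon} applies.
\end{proof}

\begin{remark}\label{rem:coherence}
Almost coherence was used for two purposes only. It shows that the stabilizers of $T$ are of type $FP_2$, and that their finitely generated subgroups with $\bone=0$ are of type $FP_2$. So suppose a \PD{3} group without $\Z^2$ splits over a subgroup of type $FP_2$ and is not a $3$--manifold group. Then some vertex group contains a finitely generated subgroup with $\bone=0$ which is not of type $FP_2$.
\end{remark}

\end{document}
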